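\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The Karcher Mean on Hermitian Banach $*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Karcher equation is known to have exactly one solution in the positive cone of a unital $C^*$-algebra. We extend this theorem, for means and for barycenters, to every unital Banach $*$-algebra in which compact sets of unitaries have joint spectral radius one, and we show that the mean is jointly analytic in its weights and variables. The hypothesis holds precisely when the Wiener algebra of infinite matrices over the given algebra is hermitian. It covers differential subalgebras of $C^*$-algebras and algebras of matrices with summable or polynomial off-diagonal decay, and so gives a Wiener lemma for the Karcher mean. We then show that the theorem does not extend to all hermitian Banach $*$-algebras. Existence and uniqueness can both fail for three points, and existence can fail in an inverse-closed Banach $*$-algebra of Hilbert space operators.
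\end{abstract}

\maketitle

\section{Introduction}
The Karcher mean of positive definite matrices $a_1,\ldots,a_n$ with weights $w_1,\ldots,w_n$ is their Riemannian center of mass \cite{Ka}, that is, the solution $x$ of
\begin{equation}\label{E:mean}
\sum_{i=1}^n w_i\log(x^{-1/2}a_ix^{-1/2})=0.
\end{equation}
J.~Lawson and Y.~Lim \cite{LL} proved that this equation is uniquely solvable for positive invertible operators on a Hilbert space. Lawson \cite{La} and, by other methods, Lim and M.~P\'alfia \cite{LP} obtained the same conclusion in every unital $C^*$-algebra and for every probability measure with finite first moment. Lawson also showed that the mean is analytic in each variable separately. Thus the mean never leaves a \emph{norm closed} unital $*$-algebra of operators, a fact applied to quasi-Toeplitz matrices in \cite{BIM}.

Many properties of operators, such as smoothness or off-diagonal decay, define algebras that are complete only in a stronger norm. Convergence in the Thompson metric gives no control of such a norm. Equation \eqref{E:mean} nevertheless makes sense in any \emph{hermitian} Banach $*$-algebra, one whose self-adjoint elements have real spectrum, and the geometric mean of two elements is available in that generality \cite{Fe}. It is natural to ask whether the Karcher mean is too.

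Our main result, Theorem \ref{T:main}, establishes existence, uniqueness and joint analyticity whenever compact sets of unitaries have joint spectral radius one. We call such algebras \emph{jointly hermitian}; the same condition on single unitaries says just that the algebra is hermitian. For $C^*$-algebras the theorem covers all measures with finite first moment, so it contains the theorem of \cite{La,LP}. That theorem enters the proof by supplying a point that nearly solves the equation in the $C^*$-seminorm. The linearized equation is the resolvent equation of a random walk by unitary conjugations. After a suitable renorming it can therefore be solved with bounds that do not depend on the point, and a Newton iteration converges.

We also show that the question has a negative answer for hermitian algebras in general. For every $n\geq3$ and all positive weights, \eqref{E:mean} can have no solution or infinitely many (Theorem \ref{T:fail}), and the Karcher mean of operators can leave an inverse-closed Banach $*$-algebra containing them (Theorem \ref{T:semi}).

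In Section 3 we prove the renorming lemma, give examples, and show that an algebra is jointly hermitian if and only if the Wiener algebra of infinite matrices over it is hermitian. Section 4 contains the local analysis of the Karcher equation, and Section 5 the main theorem and the resulting Wiener lemma. The counterexamples are in Section 6. They use a graded algebra that is constructed in the appendix.

\section{Preliminaries}
Throughout, $\A$ is a complex unital Banach $*$-algebra with $\|1\|=1$ and $\|z^*\|=\|z\|$. An \emph{algebra norm} on $\A$ will mean an equivalent submultiplicative norm with these two properties. We write $\spr$ for the spectral radius. The \emph{joint spectral radius} \cite{RS} of a bounded set $S$ is
$$\rho(S)=\lim_n\|S^n\|^{1/n}=\inf_n\|S^n\|^{1/n},$$
where $S^n$ is the set of products of $n$ elements of $S$ and $\|S^n\|$ is the supremum of their norms. It is the same for all algebra norms.

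Suppose that $\A$ is hermitian. By a theorem of Pt\'ak \cite{Pt}, $|z|=\spr(z^*z)^{1/2}$ is a $C^*$-seminorm and $\spr(z)\leq|z|\leq\|z\|$. It dominates every other $C^*$-seminorm, since homomorphisms do not increase spectral radii. Let $\B$ be the associated $C^*$-algebra and $\pi:\A\to\B$ the canonical map, which has dense range. If $\pi z$ is invertible, there is $y$ with $|1-yz|<1$ and $|1-zy|<1$, so $z$ is invertible. Hence $\pi$ preserves spectra. We also recall that closed unital $*$-subalgebras of $\A$ are hermitian.

Let $\Omega=\Omega_\A$ be the set of self-adjoint elements with spectrum in $(0,\infty)$. It consists of the self-adjoint elements of $\pi^{-1}(\Omega_\B)$. It is therefore an open convex cone, invariant under $a\mapsto m^*am$ for invertible $m$, and $\pi(\Omega)$ is dense in $\Omega_\B$. Logarithms and powers are principal values, defined by the holomorphic functional calculus. For invertible $z$ we put
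$$\ell(z)=\log\max\{\|z\|,\|z^{-1}\|\}.$$
In a $C^*$-algebra, $\ell(a)=\|\log a\|$ is the Thompson distance from $1$ to $a\in\Omega$.

A \emph{measure} on $\Omega$ will be a Borel probability measure $\mu$ concentrated on its support. The support is separable and completely metrizable, so $\mu$ is tight. The \emph{Karcher equation} for $\mu$ is $K(x,\mu)=0$, where
$$K(x,\mu)=\int_\Omega\log(x^{-1/2}ax^{-1/2})\,d\mu(a)\qquad(x\in\Omega)$$
is a Bochner integral. We use the following result \cite[Lemma 4.2, Theorem 7.4]{La}; see also \cite{LP}.

\begin{theorem}\label{T:known}
If $\B$ is a unital $C^*$-algebra and $\mu$ is a measure on $\Omega_\B$ with $\int\ell\,d\mu<\infty$, then $K(\cdot,\mu)$ is continuous on $\Omega_\B$ and has exactly one zero.
\end{theorem}

The next two lemmas hold in any unital Banach algebra.

\begin{lemma}\label{L:log}
Suppose that the spectrum of $z$ misses $(-\infty,0]$ and that $\|s(s+z)^{-1}\|\leq M$ for all $s>0$, where $M\geq1$. Then $\|\log z\|\leq7M(1+\ell(z))$.
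\end{lemma}

\begin{proof}
We have $\log z=\int_0^\infty\big((1+s)^{-1}-(s+z)^{-1}\big)ds$. Put $c=e^{\ell(z)}\geq1$. The integrand has norm at most $3c$ for $s<1/(2c)$, and at most $2M/s$ for every $s$. It equals $(z-1)(1+s)^{-1}(s+z)^{-1}$, so its norm is at most $4c/s^2$ for $s>2c$. Thus $\|\log z\|\leq\frac32+4M\log(2c)+2$.
\end{proof}

Write $(\ad X)h=Xh-hX$, and define a function and a symmetric positive density on the line by
$$\psi(\zeta)=\frac\zeta2\coth\frac\zeta2-1,\qquad d\nu(t)=\frac{\pi\,dt}{2\sinh^2(\pi t)}.$$

\begin{lemma}\label{L:der}
If $X$ has real spectrum, the derivative of $h\mapsto\log((1+h)e^X)$ at $h=0$ is $I-\frac12\ad X+\psi(\ad X)$. Moreover
\begin{equation}\label{E:levy}
\psi(\ad X)=\int_{\mathbb R}\big(I-\cos(t\ad X)\big)\,d\nu(t),\qquad e^{it\ad X}h=e^{itX}he^{-itX}.
\end{equation}
\end{lemma}

\begin{proof}
Left and right multiplication by $X$ commute. This gives the last identity and shows that $\ad X$ has real spectrum. If $k$ is the derivative in the direction $h$, the usual formula for the derivative of $\exp$ gives $\int_0^1e^{t\ad X}k\,dt=h$. The first assertion follows from $\zeta/(e^\zeta-1)=1-\zeta/2+\psi(\zeta)$. Finally,
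$$\psi(\zeta)=\sum_{j\geq1}\frac{2\zeta^2}{\zeta^2+4\pi^2j^2}=\sum_{j\geq1}\int_{\mathbb R}(1-\cos t\zeta)\,2\pi je^{-2\pi j|t|}dt=\int_{\mathbb R}(1-\cos t\zeta)\,d\nu(t),$$
with locally uniform convergence in the strip $|\operatorname{Im}\zeta|<2\pi$. We may therefore substitute $\ad X$ for $\zeta$.
\end{proof}

\section{Jointly Hermitian Algebras}

\begin{definition}
The algebra $\A$ is \emph{jointly hermitian} if $\rho(U)\leq1$ for every compact set $U$ of unitaries. A bounded subset $S$ of such an algebra is \emph{tame} if $\rho(S\cup U)\leq1$ for every such $U$.
\end{definition}

A jointly hermitian algebra is hermitian, because $\spr(e^{\pm ih})\leq1$ for self-adjoint $h$. The property passes to closed unital $*$-subalgebras. A condition of the same kind for radical algebras, compact quasinilpotence, was studied by Shulman and Turovskii \cite{ST}.

The following lemma combines Gardner's proof of the Russo--Dye theorem \cite{Ga} with the renorming of Rota and Strang \cite{RS}.

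\begin{lemma}\label{L:norm}
Let $\A$ be jointly hermitian, $S$ a tame (possibly empty) set of self-adjoint elements, $Z\subseteq\A$ a precompact set, and $\ve>0$. There is an algebra norm such that
$$\|s\|'\leq1+\ve\quad(s\in S),\qquad\|z\|'\leq|z|+\ve\quad(z\in Z).$$
In particular, every precompact subset of $\{z:|z|\leq1\}$ is tame.
\end{lemma}

We say that such a norm is \emph{adapted} to $(S,Z,\ve)$.

\begin{proof}
We may assume that $Z$ is compact. If $u$ is unitary and $|y|<1$, then $v=(u+y)/2$ is invertible and $p=(v^*v)^{1/2}$ has spectrum in $(0,1)$. The two elements $vp^{-1}\big(p\pm i(1-p^2)^{1/2}\big)$ are unitary, depend continuously on $(u,y)$, and have sum $u+y$. By induction on $N$,
$$1+Ny=u_0(y)+\cdots+u_N(y)\qquad(|y|<1)$$
with continuous unitary-valued functions $u_j$. Let $U$ be the compact set of all $u_j(y)$ and $u_j(y)^*$ with $y=z/(|z|+\ve/2)$, $z\in Z$.

For $\eta>0$, the semigroup $\Sigma$ generated by $1$ and $(1+\eta)^{-1}(S\cup U)$ is bounded. Renorm the Banach space $\A$ by $\xi\mapsto\sup_{\sigma\in\Sigma}\|\sigma\xi\|$. Let $\|z\|'$ be the larger of the operator norms of left multiplication by $z$ and by $z^*$ on this space. This is an algebra norm, and it is at most $1+\eta$ on $S\cup U$. Hence $\|z\|'\leq(1+\eta)(1+2/N)(|z|+\ve/2)$ on $Z$. Take $N$ large and $\eta$ small. For the last assertion, apply the first with $S$ empty and $Z$ the union of the given set and a compact set of unitaries.
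\end{proof}

Our first examples are the differential subalgebras of \cite{BC,GK}. It is enough to assume their defining inequality for squares, with any positive exponent.

\begin{proposition}\label{P:diff}
Suppose that for some $C^*$-seminorm $q$ on $\A$ and some constants $C$ and $0<\theta\leq1$,
\begin{equation}\label{E:diff}
\|z^2\|\leq C\|z\|^{2-\theta}q(z)^\theta\qquad(z\in\A).
\end{equation}
Then $\A$ is jointly hermitian, and every bounded subset of $\{z:|z|\leq1\}$ is tame.
\end{proposition}

\begin{proof}
It suffices to show that $\rho(S)\leq1$ when $S$ is bounded and $q\leq1$ on $S$. Suppose that $\rho=\rho(S)>1$, and put $\alpha_n=\|S^n\|\geq\rho^n$ and $y\circ z=yz+zy$. If $q(y),q(z)\leq1$, $\|y\|\leq\alpha$, $\|z\|\leq\beta$ and $\alpha,\beta\geq\rho^n$, then \eqref{E:diff} applied to $y/\alpha\pm z/\beta$ gives $\|y\circ z\|\leq4C\alpha\beta\rho^{-n\theta}$. The identity
$$2xyz=(x\circ y)z-y\circ(xz)+x(y\circ z),$$
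which is the first case of the Nagata--Higman theorem, now yields $\alpha_{3n}\leq6C\alpha_n^3\rho^{-n\theta}$. Taking $n$th roots gives the contradiction $\rho^3\leq\rho^{3-\theta}$.
\end{proof}

\begin{example}\label{Ex:diff}
In the following examples $q$ is the operator norm. Inequality \eqref{E:diff} is immediate, with $\theta=1$, for the domain of a closed $*$-derivation of a unital $C^*$-algebra (assumed to contain $1$), for Lipschitz functions from a compact metric space to a unital $C^*$-algebra, and for the unitized Schatten classes.

It also holds for the convolution algebra $\ell^1(G,(1+|g|)^s)$, where $s>0$ and $G$ is a finitely generated group of polynomial growth, and for Jaffard's algebra \cite{Ja} of matrices with $\sup_{i,j\in\Z}(1+|i-j|)^s|z_{ij}|<\infty$, where $s>1$. To recall why, let $\|z\|_1$ denote $\sum_g|z(g)|$ in the first case and $\sum_d\sup_i|z_{i,i+d}|$ in the second. Then $\|z^2\|\leq C\|z\|\,\|z\|_1$. Splitting the sum at distance $n$ gives $\|z\|_1\leq C(n^\alpha q(z)+n^{-\beta}\|z\|)$ for some $\alpha,\beta>0$. Optimizing in $n$ gives \eqref{E:diff} with $\theta=\beta/(\alpha+\beta)$.
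\end{example}

For a matrix $z=(z_{ij})_{i,j\in\Z}$ over $\A$, let $z_d$ be its $d$th diagonal, with $\|z_d\|=\sup_i\|z_{i,i+d}\|$. The \emph{Wiener algebra} $\W(\A)$ consists of the matrices for which the entries of each diagonal form a precompact set and $\|z\|=\sum_d\|z_d\|<\infty$. It is a unital Banach $*$-algebra.

\begin{theorem}\label{T:wiener}
The following are equivalent.
\begin{enumerate}
\item $\A$ is jointly hermitian.
\item $\W(\A)$ is jointly hermitian.
\item $\W(\A)$ is hermitian.
\end{enumerate}
\end{theorem}

\begin{proof}
We already know that (2) implies (3). Assume (3) and let $U$ be a nonempty compact set of unitaries of $\A$. Choose a sequence $(u_j)_{j\in\Z}$ in $U$ that contains, for each $n$, a block of $n$ consecutive terms whose product has norm $\|U^n\|$. The matrix $z$ whose only nonzero entries are $z_{j,j+1}=u_j$ is unitary, and $\|z^n\|=\|U^n\|$. Thus $\rho(U)=\spr(z)\leq|z|=1$, which is (1).

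Assume (1). We first show that $\W(\B)$ is jointly hermitian, by a localization argument in the manner of Sj\"ostrand \cite{Sj}. Represent $\B$ faithfully on a Hilbert space $E$, and regard each diagonal as an element of the $C^*$-algebra $\mathbb D=\mathcal B(\ell^2(\Z,E))$. Then $z\mapsto(z_d)_d$ is an isometric unital $*$-homomorphism into the convolution algebra $\ell^1(\Z,\mathbb D)$, so it suffices to treat this algebra. For $\xi$ in it and $\ve>0$, put
$$\|\xi\|_2=\Big\|\sum_j\xi(j)^*\xi(j)\Big\|^{1/2},\qquad e_k(j)=e^{-\ve|j-k|},\qquad N(\xi)=\sum_k\|e_k\xi\|_2.$$
Since $\|\xi(j)\|\leq\|\xi\|_2\leq\|\xi\|_1$, the norm $N$ is equivalent to $\|\cdot\|_1$. Left convolution by a unitary $u$ preserves $\|\cdot\|_2$, and
$$e_k\cdot(u*\xi)-u*(e_k\xi)=\sum_du(d)\delta_d*\big((e_{k-d}-e_k)\xi\big).$$
The function $|e_{k-d}-e_k|$ is bounded both by $e_{k-d}+e_k$ and by $(e^{\ve|d|}-1)e_k$. Therefore
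$$N(u*\xi)\leq\Big(1+\sum_d\|u(d)\|\min\{2,e^{\ve|d|}-1\}\Big)N(\xi).$$
As $\ve\to0$, the sum tends to $0$ uniformly for $u$ in a compact set. Hence $\W(\B)$ is jointly hermitian.

Now let $Y\subseteq\W(\A)$ be compact and put $\tau_d(z)=\|z_d\|+2^{-|d|}$. The series $\sum_d\tau_d$ converges uniformly on $Y$. So there are $\gamma_d\geq1$, tending to infinity with $|d|$, such that $\Gamma=\sup_{z\in Y}\sum_d\gamma_d\tau_d(z)<\infty$. For fixed $d$, the elements $z_{i,i+d}/(\gamma_d\tau_d(z))$ with $z\in Y$ and $i\in\Z$ form a precompact set of norm at most $1/\gamma_d$. The union $Z$ of these sets is thus precompact. A norm adapted to $(\emptyset,Z,\ve)$ induces an algebra norm on $\W(\A)$ with $\|z\|'\leq\|\pi z\|_{\W(\B)}+\ve\Gamma$ on $Y$, where $\pi$ acts entrywise. Hence $\rho(Y)\leq\|\pi Y\|_{\W(\B)}$. Applying this to $Y^n$ and taking $n$th roots gives $\rho(Y)\leq\rho(\pi Y)$, and (2) follows.
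\end{proof}

\begin{example}\label{Ex:wiener}
The algebra $\W(\C)$ of all matrices with $\sum_d\sup_i|z_{i,i+d}|<\infty$ is jointly hermitian. The matrices in $\W(\A)$ with constant diagonals form a copy of $\ell^1(\Z,\A)$. By iteration, $\ell^1(\Z^d,\A)$ is jointly hermitian whenever $\A$ is. The same then holds for the twisted convolution algebras on $\ell^1(\Z^d)$. Indeed, they embed isometrically in $\ell^1(\Z^d,\mathcal B(E))$ by $f\mapsto(f(k)u_k)_k$, where $u$ is a projective unitary representation on $E$ with the given cocycle.
\end{example}

\section{Solutions of the Karcher Equation: Local Analysis}
In this section and the next, $\A$ is jointly hermitian.

\begin{definition}
A measure $\mu$ on $\Omega$ is \emph{admissible} if $\int\ell\,d\mu<\infty$ and the set
$$R_\mu=\{s(s+a)^{-1}:s>0,\ a\in\supp\mu\}$$
is tame.
\end{definition}

\begin{remark}\label{R:adm}
The elements of $R_\mu$ satisfy $|z|\leq1$. In a $C^*$-algebra the admissible measures are therefore exactly those with finite first moment. Under \eqref{E:diff}, the set $R_\mu$ is tame as soon as it is bounded. In every jointly hermitian algebra all compactly supported measures are admissible. For such a measure $s(s+a)^{-1}$ converges uniformly on the support as $s\to0$ and as $s\to\infty$, so $R_\mu$ is precompact.

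In general the moment condition alone does not even make the Karcher integral converge. An example in $C^1[0,1]$ is the measure giving mass proportional to $n^{-2}$ to the function $e^{\sin nt}$.
\end{remark}

Fix an admissible $\mu$ and a number $\kappa>1$. Let $\Omega_\kappa$ be the set of $x\in\Omega$ with spectrum in $[\kappa^{-1},\kappa]$. We abbreviate $b=x^{-1/2}ax^{-1/2}$. The set $\Omega_\kappa$ is usually unbounded in $\A$, and the point of the next lemma is that $r$ and $g$ depend neither on $x$ nor on the adapted norm.

\begin{lemma}\label{L:bound}
There are $r\in(0,1)$, $\ve_0>0$, a $\mu$-integrable function $g\geq1$, and increasing compact sets $C_j$ with $\mu(C_j)\to1$, on each of which $g$ is bounded, with the following property. For each $x\in\Omega_\kappa$ there is a precompact set $Z_x$ such that, in any norm adapted to $(R_\mu,Z_x,\ve_0)$ and for all $a\in\bigcup_jC_j$, the map $h\mapsto\log((1+h)b)$ is holomorphic on $\|h\|'<r$ and has norm at most $g(a)$ there.
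\end{lemma}

\begin{proof}
Choose increasing compact sets $C_j\subseteq\supp\mu$, $j\geq1$, with $\mu(C_j)\geq1-2^{-j}$. Let $j(a)$ be the least $j$ with $a\in C_j$. Then $\log j(a)$ is integrable. Put
$$\ve_0=\frac1{4\kappa^2},\qquad M=16\kappa^2,\qquad r=\frac1{4M},$$
$$g(a)=14M\big(1+\ell(a)+\log(16\kappa j(a))\big),$$
$$Z_x=\{x^{1/2},\,x^{-1/2},\,1-x/\kappa\}\cup\bigcup_{j\geq1}\{j^{-1}e^{-\ell(a)}a^{\pm1}:a\in C_j\}.$$
The $j$th set in the union is compact and has norm at most $1/j$, so $Z_x$ is precompact. In an adapted norm,
$$\|x^{\pm1/2}\|'\leq2\sqrt\kappa,\qquad\|1-x/\kappa\|'\leq1-\kappa^{-2}+\ve_0,\qquad\|a^{\pm1}\|'\leq2j(a)e^{\ell(a)}.$$
For $s>0$ we factor
$$sx+a=(s\kappa+a)\big[1-s\kappa(s\kappa+a)^{-1}(1-x/\kappa)\big].$$
The term subtracted in the bracket has norm at most $(1+\ve_0)(1-\kappa^{-2}+\ve_0)\leq1-1/(2\kappa^2)$. Hence $\|s(sx+a)^{-1}\|'\leq4\kappa$. As $(s+b)^{-1}=x^{1/2}(sx+a)^{-1}x^{1/2}$, we obtain
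$$\|s(s+b)^{-1}\|'\leq M,\qquad\|b(s+b)^{-1}\|'\leq2M.$$
Let $\|h\|'<r$ and $z=(1+h)b$. From $s+z=\big(1+hb(s+b)^{-1}\big)(s+b)$ we see that $s+z$ is invertible and $\|s(s+z)^{-1}\|'\leq2M$. Also $z$ is invertible, with $\|z^{\pm1}\|'\leq16\kappa j(a)e^{\ell(a)}$. Now apply Lemma \ref{L:log} in the adapted norm.
\end{proof}

It follows that $K(x,\mu)$ exists for every $x\in\Omega$. It also follows that
$$G_x(h)=\int_\Omega\log((1+h)b)\,d\mu(a)$$
is holomorphic on $\|h\|'<r$, is bounded there by $\Gamma=\int g\,d\mu$, and may be differentiated under the integral sign. Since the logarithm commutes with similarities and with the involution,
\begin{equation}\label{E:star}
G_x(h)^*=(1+h^*)^{-1}G_x(h^*)(1+h^*).
\end{equation}
If $h=h^*$, then $y=x^{1/2}(1+h)^{-1}x^{1/2}$ belongs to $\Omega$. With $c=y^{1/2}x^{-1/2}$ we have $y^{-1/2}ay^{-1/2}=c(1+h)bc^{-1}$, and so
\begin{equation}\label{E:sim}
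K(y,\mu)=c\,G_x(h)\,c^{-1}.
\end{equation}

\begin{proposition}\label{P:local}
There is $\eta>0$, depending only on $\mu$ and $\kappa$, such that the following hold for $x\in\Omega_\kappa$.
\begin{enumerate}
\item If $|K(x,\mu)|\leq\eta$, then $DG_x(0)$ is invertible and the Karcher equation has a solution in $\Omega$.
\item If $x$ is a solution, then it is the only solution $y$ with $\pi y=\pi x$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose all constants before $x$ is given. Put $r_1=r^2/(32\Gamma)$ and $\eta=r_1/8$. Choose $C=C_j$ and then $\delta>0$ so that, with $g_0=\sup_Cg$,
$$\int_{\Omega\setminus C}\frac{3g}r\,d\mu\leq\frac18,\qquad\int_{|t|<\delta}\big(\cosh(2g_0t)-1\big)\,d\nu(t)\leq\frac18.$$
Let $m=\mu(C)\,\nu(\{|t|\geq\delta\})$. Since the density of $\nu$ decays exponentially, there is $0<\ve\leq\min\{\ve_0,\eta\}$ with
$$\mu(C)\int_{|t|\geq\delta}(1+\ve)^{2|t|+2}\,d\nu(t)\leq m+\frac18.$$

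Now let $x\in\Omega_\kappa$ satisfy $|K(x,\mu)|\leq\eta$. Let $Z$ be any precompact set containing $Z_x$, the element $K(x,\mu)$, and the unitaries $b^{it}$ for $a\in C$ and $|t|\leq1$. We work in a norm adapted to $(R_\mu,Z,\ve)$ and in the corresponding operator norm. Thus $\|G_x(0)\|'\leq r_1/4\leq1/8$, and $\|b^{it}\|'\leq(1+\ve)^{|t|+1}$ for all $a\in C$ and all real $t$.

With $X=\log b$, Lemma \ref{L:der} gives
$$DG_x(0)=I-\tfrac12\ad G_x(0)+\int_\Omega\psi(\ad X)\,d\mu(a).$$
The second term has norm at most $1/8$. By Lemma \ref{L:bound}, $\|X\|'\leq g$, and by Cauchy's estimate $\|I-\frac12\ad X+\psi(\ad X)\|'\leq g/r$. Hence $\|\psi(\ad X)\|'\leq3g/r$, and the integral over $\Omega\setminus C$ has norm at most $1/8$. On $C$ we insert \eqref{E:levy}. The part with $|t|<\delta$ has norm at most $1/8$, because $\|\ad X\|'\leq2g_0$. The remaining part is $mI-P$, where
$$Ph=\int_C\int_{|t|\geq\delta}b^{it}hb^{-it}\,d\nu(t)\,d\mu(a),\qquad\|P\|'\leq m+\frac18.$$
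Altogether $\|DG_x(0)-(1+m)I\|'\leq m+\frac12$. So $DG_x(0)$ has an inverse of norm at most $2$.

On the ball $\|h\|'<r/2$, Cauchy's estimate gives $\|DG_x(h)\|'\leq2\Gamma/r$, and the Schwarz lemma then gives $\|DG_x(h)-DG_x(0)\|'\leq8\Gamma\|h\|'/r^2$. Consequently
$$h\longmapsto h-DG_x(0)^{-1}G_x(h)$$
is $\frac12$-Lipschitz on the ball $\|h\|'\leq r_1$. It moves $0$ by at most $r_1/2$, so it maps this ball into itself. Therefore $G_x$ has exactly one zero in the ball. By \eqref{E:star} the zero is self-adjoint, and by \eqref{E:sim} it yields a solution of the Karcher equation. This proves (1).

For (2), let $y$ be a solution with $\pi y=\pi x$, and put $h=x^{1/2}y^{-1}x^{1/2}-1$. Then $|h|=0$. If we include $h$ in $Z$, then $\|h\|'\leq\ve\leq r_1$. Both $0$ and $h$ are zeros of $G_x$ in the ball, so $h=0$ and $y=x$.
\end{proof}

\section{Existence, Uniqueness and Analyticity}
Let $\Delta_n$ be the open simplex of positive weights $w=(w_1,\ldots,w_n)$ with sum $1$.

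\begin{theorem}\label{T:main}
Let $\A$ be a jointly hermitian Banach $*$-algebra. For every admissible measure $\mu$ on $\Omega$, and in particular for every compactly supported one, the Karcher equation has a unique solution $\Lambda(\mu)\in\Omega$. The Karcher mean
$$\Lambda(w;a_1,\ldots,a_n)=\Lambda\Big(\sum_{i=1}^nw_i\delta_{a_i}\Big)$$
is a real analytic map from $\Delta_n\times\Omega^n$ to $\Omega$ for the norm of $\A$.
\end{theorem}

\begin{proof}
Since $\ell(\pi a)\leq\ell(a)$, Theorem \ref{T:known} applies to the pushforward $\pi_*\mu$. Let $\bar x\in\Omega_\B$ be its Karcher barycenter, and choose $\kappa$ so that the spectrum of $\bar x$ lies in $(\kappa^{-1},\kappa)$. We have $\pi K(x,\mu)=K(\pi x,\pi_*\mu)$. As $\pi(\Omega)$ is dense in $\Omega_\B$ and $K(\cdot,\pi_*\mu)$ is continuous, there is $x\in\Omega_\kappa$ with $|K(x,\mu)|\leq\eta$. Proposition \ref{P:local}(1) gives a solution. Every solution is mapped by $\pi$ to $\bar x$ and hence lies in $\Omega_\kappa$. Proposition \ref{P:local}(2) gives uniqueness.

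Fix a point of $\Delta_n\times\Omega^n$ and let $x$ be its mean. The map
$$(w,a_1,\ldots,a_n,h)\longmapsto\sum_iw_i\log\big((1+h)x^{-1/2}a_ix^{-1/2}\big)$$
is holomorphic for $(w,a)\in\C^n\times\A^n$ near that point and $h\in\A$ near $0$. At the base point it vanishes, and its derivative in $h$ is the invertible operator $DG_x(0)$. The implicit function theorem gives a locally unique zero $h(w,a)$, holomorphic in $(w,a)$. For $(w,a)\in\Delta_n\times\Omega^n$, the identities \eqref{E:star} and \eqref{E:sim} show that this zero is self-adjoint and that $\Lambda(w;a)=x^{1/2}(1+h(w,a))^{-1}x^{1/2}$.
\end{proof}

We obtain a Wiener lemma for the Karcher mean.

\begin{corollary}\label{C:wiener}
Let $\A$ be a unital $*$-algebra of operators on a Hilbert space that is a jointly hermitian Banach $*$-algebra in some norm, for instance one of the algebras of Example \ref{Ex:diff} or $\W(\C)$. If $a_1,\ldots,a_n\in\A$ are positive invertible operators, then their Karcher mean belongs to $\A$ and depends analytically on them and on the weights in the norm of $\A$.
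\end{corollary}

\begin{proof}
The operator norm $q$ is a $C^*$-norm on $\A$, and $q\leq|\cdot|\leq\|\cdot\|$. If $a_1,\ldots,a_n\in\Omega_\A$, the solution given by Theorem \ref{T:main} also solves the operator equation, so it is the operator Karcher mean.

In the named examples $\A$ is inverse-closed, and this finishes the proof. Indeed \eqref{E:diff}, applied to the powers of $z$, gives $\spr(z)\leq q(z)$ and hence $q=|\cdot|$, while inverse-closedness of $\W(\C)$ is proved in \cite{Sj}. In the general statement, as usual in a Wiener lemma for a given norm, positivity and invertibility of the $a_i$ are understood in $\A$, that is, $a_i\in\Omega_\A$.
\end{proof}

For example, if positive invertible operators on $\ell^2(\Z)$ have summable diagonals, or entries of order $(1+|i-j|)^{-s}$ with $s>1$, then so does their Karcher mean.

\begin{remark}
Uniqueness gives homogeneity, permutation and congruence invariance, and self-duality of the mean. Let $y\leq z$ mean that $z-y$ is self-adjoint with nonnegative spectrum. Since $\pi\Lambda(\mu)=\Lambda(\pi_*\mu)$ and $\pi$ preserves spectra, monotonicity, joint concavity and the arithmetic-geometric-harmonic inequalities follow from their $C^*$-versions \cite[Theorem 8.1]{La}.
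\end{remark}

\section{The Karcher equation in general hermitian algebras}
For $n=2$, equation \eqref{E:mean} is solved in any hermitian algebra by $x=a_1(a_1^{-1}a_2)^{w_2}$. In this section we fix $n\geq3$ and $w\in\Delta_n$, and construct hermitian algebras in which Theorem \ref{T:main} fails.

Let $F=\bigoplus_{j\geq0}F_j$ be the free complex algebra on $s_1,s_2$, graded by degree. Proposition \ref{P:graded} in the appendix provides a graded quotient $Q=\bigoplus Q_j$ of $F$ with every $Q_j\neq0$ such that, for infinitely many integers $p$,
\begin{equation}\label{E:gap}
(f^{2p^3})_d=0\quad\text{for all }d\leq p^5\text{ and all formal series }f=\sum_{j\geq1}f_j,\ f_j\in Q_j.
\end{equation}
Here a subscript denotes a homogeneous component. In particular, an element of $Q$ without constant term is nilpotent, with index bounded in terms of its degree.

Take the words as an orthonormal basis of $F_j$ and give $Q_j$ the quotient Hilbert norm. Then $\|f_ig_j\|\leq\|f_i\|\,\|g_j\|$. Let $R$ be the Banach algebra of series $f=\sum_{j\geq1}f_j$ with
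$$\|f\|_R=\sum_j\|f_j\|\exp(j^{4/5})<\infty,$$
and put $\|f\|_1=\sum_j\|f_j\|$. We use an estimate familiar from weighted convolution algebras. Since $(i+j)^{4/5}\leq i^{4/5}+\frac45j^{4/5}$ for $j\leq i$, H\"older's inequality gives $\|f^2\|_R\leq2\|f\|_R^{9/5}\|f\|_1^{1/5}$. For $N=2p^3$, \eqref{E:gap} gives $\|f^N\|_1\leq e^{-p^4}\|f\|_R^N$. Hence $\|f^{2N}\|_R\leq2e^{-p^4/5}\|f\|_R^{2N}$, and every element of $R$ is quasinilpotent.

The algebra $R$ acts faithfully and contractively, by left multiplication, on the Hilbert direct sum $E$ of the spaces $Q_j$, $j\geq0$. We regard its elements as operators on $E$. Let $P_j$ be the orthogonal projection onto $Q_j$, and put $\Sigma(h)=s_1hs_1^*+s_2hs_2^*$ for $h\in\mathcal B(E)$. The quotient map $F_m\to Q_m$ is a coisometry, so
\begin{equation}\label{E:fock}
\Sigma^m(P_0)=P_m\neq0.
\end{equation}

Let $\A_0$ be the algebra of pairs of operators $(\alpha+f,\alpha+g^*)$ with $\alpha\in\C$ and $f,g\in R$. We give it the norm $|\alpha|+\|f\|_R+\|g\|_R$ and the involution $(y,z)\mapsto(z^*,y^*)$. Such a pair has spectrum $\{\alpha\}$, so $\A_0$ is hermitian.

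By a \emph{$*$-bimodule} we mean a unital contractive Banach $\A_0$-bimodule $M$ with an isometric involution satisfying $(yhz)^*=z^*h^*y^*$. Setting $M^2=0$ makes $\A_0\oplus M$ a Banach $*$-algebra. The spectrum of each element is again its scalar part, so this algebra is hermitian. We need two $*$-bimodules.
\begin{itemize}
\item $M_1=\mathcal B(E)$, with $(y,z)\cdot h=yh$, $h\cdot(y,z)=hz$ and the usual adjoint.
\item $M_2$ is the dual of the projective tensor product $\A_0^e=\A_0\widehat\otimes\A_0$. On $\A_0^e$ we set $y(u\otimes v)z=yu\otimes vz$ and $(u\otimes v)^*=v^*\otimes u^*$. On $M_2$ we set $(y\xi z)(e)=\xi(zey)$ and $\xi^*(e)=\overline{\xi(e^*)}$.
\end{itemize}

For $\lambda>0$ put
$$Y_1=\lambda s_1,\qquad Y_2=\lambda s_2,\qquad Y_3=\cdots=Y_n=-\frac{w_1Y_1+w_2Y_2}{1-w_1-w_2}.$$
The elements $X_j=(Y_j,Y_j^*)$ of $\A_0$ are self-adjoint and nilpotent, and $\sum w_jX_j=0$. On any $*$-bimodule $M$ define
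$$T=I+\sum_jw_j\psi(\ad X_j).$$
Because $M^2=0$, resolvents and logarithms in $\A_0\oplus M$ are affine along $M$. Lemma \ref{L:der} therefore gives the exact formula
\begin{equation}\label{E:exact}
\sum_jw_j\log\big((1+h)e^{X_j+k}\big)=k+Th\qquad(h,k\in M).
\end{equation}

\begin{lemma}\label{L:T}
If $\lambda$ is sufficiently large, then $P_0\notin T(M_1)$, and $Th=0$ for some nonzero self-adjoint $h\in M_2$.
\end{lemma}

\begin{proof}
Put $v_j(t)=e^{itY_j}-1$. On $M_1$ we have $e^{it\ad X_j}h=(1+v_j(t))h(1+v_j(t))^*$. By \eqref{E:levy},
$$Th=h+Jh+hJ^*-\Phi(h),$$
where
$$J=\sum_jw_j\psi(Y_j),\qquad\Phi(h)=\sum_jw_j\int_{\mathbb R}v_j(t)hv_j(t)^*\,d\nu(t).$$
The $Y_j$ are nilpotent with index bounded independently of $\lambda$. So $J$ is an element of $Q$ of bounded degree without constant term, and it too is nilpotent with bounded index. The map $h\mapsto h+Jh+hJ^*$ has the inverse
$$\Psi(h)=\int_0^\infty e^{-tJ}he^{-tJ^*}e^{-t}\,dt.$$

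Suppose that finitely many monomials $t^l$ are linearly independent in $L^2(\sigma)$, for a positive measure $\sigma$ on the line, and let $c>0$ be the least eigenvalue of their Gram matrix. If $v(t)=\sum t^lu_l$ has operator coefficients and $h\geq0$, then
$$\int v(t)hv(t)^*\,d\sigma(t)\geq c\sum_lu_lhu_l^*,$$
since $\int\|\sum t^lh^{1/2}u_l^*\xi\|^2d\sigma\geq c\sum\|h^{1/2}u_l^*\xi\|^2$ for $\xi\in E$. Apply this to $e^{-tJ}$, keeping only the constant term. Apply it also to $v_1$ and $v_2$, keeping only the linear terms; here $t^l\in L^2(\nu)$ for $l\geq1$. We obtain $c>0$, independent of $\lambda$, such that
$$\Psi(h)\geq ch,\qquad\Phi(h)\geq c\lambda^2\Sigma(h)\qquad(h\geq0).$$

Take $c^2\lambda^2\geq2$. Then $\Theta=\Psi\Phi$ is a positive map with $\Theta(h)\geq2\Sigma(h)$ for $h\geq0$. If $Th=P_0$ for some $h\in M_1$, then $h=\Psi(P_0)+\Theta(h)$, and hence
$$h=\sum_{l=0}^m\Theta^l\Psi(P_0)+\Theta^{m+1}(h).$$
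Each $v_j(t)$ raises degrees and $e^{-tJ}$ does not lower them, so $P_m\Theta^{m+1}(h)=0$. All terms of the sum are positive, and \eqref{E:fock} gives $P_mhP_m\geq c2^mP_m$ for every $m$. This is impossible for a bounded operator $h$.

With the product $(y\otimes z)(u\otimes v)=yu\otimes vz$, the space $\A_0^e$ is a unital Banach algebra, and every $*$-bimodule is a left module over it. On each of them $T$ is the action of one and the same element $\tau\in\A_0^e$. If $\tau\A_0^e$ were dense, it would contain an invertible element. Then $\tau$ would have a right inverse and $T$ would map $M_1$ onto itself. So $T$ does not have dense range on $\A_0^e$.

On $M_2$, the operator $\ad X_j$ is minus the adjoint of $\ad X_j$ on $\A_0^e$. Since $\psi$ is even, $T$ on $M_2$ is the adjoint of $T$ on $\A_0^e$, and it has nonzero kernel by the Hahn--Banach theorem. As $\psi$ is even with real coefficients, $T$ commutes with the involution. The kernel thus contains a nonzero self-adjoint element.
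\end{proof}

\begin{theorem}\label{T:fail}
There is a unital hermitian Banach $*$-algebra $\A_1$ such that, for every $n\geq3$ and $w\in\Delta_n$, equation \eqref{E:mean} has no solution in $\Omega$ for some $a_1,\ldots,a_n\in\Omega$, and has infinitely many solutions for others.
\end{theorem}

\begin{proof}
Let $M=M_1\oplus M_2$ and $\A_1=\A_0\oplus M$. This algebra does not depend on $n$ or $w$. Take $\lambda$ as in Lemma \ref{L:T}. Equation \eqref{E:mean} is equivalent to $\sum w_j\log(x^{-1}a_j)=0$. For $a_j=e^{X_j}$ and $h$ as in that lemma, \eqref{E:exact} shows that $x=(1+th)^{-1}$ is a solution for every real $t$.

Now let $k=P_0\in M_1$ and $a_j=e^{X_j+k}$, and suppose that $x$ is a solution. Taking scalar parts shows that $x$ has scalar part $1$. So the image of $x^{-1}$ in $\A_0$ is $(1+f,1+f^*)$, where $f\in R$ and
$$\sum_jw_j\log\big((1+f)e^{Y_j}\big)=0.$$
Suppose $f\neq0$, and let $f_m$ be its first nonzero component. Modulo terms of degree greater than $m$ we have $(1+f)e^{Y_j}=e^{Y_j+f_m}$, and the equation gives $f_m=0$, a contradiction. Hence $x^{-1}=1+h$ with $h\in M$. Then \eqref{E:exact} gives $Th=-P_0$, contrary to Lemma \ref{L:T}.
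\end{proof}

The algebra $\A_1$ has a large radical. For nonuniqueness a nonzero kernel of $\pi$ is unavoidable, by Theorem \ref{T:known}. For nonexistence it is not.

\begin{theorem}\label{T:semi}
Let $n\geq3$ and $w\in\Delta_n$. There is a separable unital Banach $*$-algebra $\A$, continuously embedded in $\mathcal B(\ell^2)$ as an inverse-closed unital $*$-subalgebra, that contains positive invertible operators $a_1,\ldots,a_n$ with $\Lambda(w;a_1,\ldots,a_n)\notin\A$.
\end{theorem}

\begin{proof}
Let $Z_j=X_j+P_0\in\A_1$, and let $N$ be the ideal of elements of $\A_1$ with scalar part zero. Let $\mathbb D_1$ be the unitization of the algebra of continuous functions from the closed unit disc to $N$ that are holomorphic in the interior, with the supremum norm and the involution $\varphi^*(\zeta)=\varphi(\bar\zeta)^*$. Inverses can be taken pointwise, so $\mathbb D_1$ is hermitian.

Choose self-adjoint elements $y_1,\ldots,y_n$ of a unital $C^*$-algebra $\mathcal C$ that satisfy no nonzero noncommutative polynomial relation, for example free semicircular elements. For $m\geq1$ the algebra $C^m([0,1],\mathcal C)$, with norm $\sum_{l\leq m}\|\varphi^{(l)}\|_\infty/l!$, is hermitian. So is the unitization $\mathbb D_2$ of the $c_0$-sum of these algebras. Passing to supremum norms embeds $\mathbb D_2$ in a $C^*$-algebra.

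Let $\A$ be the closed unital subalgebra of $\mathbb D_1\oplus\mathbb D_2$ generated by the self-adjoint elements
$$z_j=\big(\zeta\mapsto\zeta Z_j,\ (t\mapsto ty_j/m)_{m\geq1}\big).$$
It is separable and hermitian. We claim that its projection to $\mathbb D_2$ is injective. Let $(\varphi,\chi)=p(z_1,\ldots,z_n)$ for a polynomial $p$ with homogeneous parts $p_m$. Both coordinates have scalar part $p_0=\varphi(0)$. For $m\geq1$, the $m$th Taylor coefficient of $\varphi$ at $0$ is $p_m(Z)$, and that of the $m$th entry of $\chi$ is $m^{-m}p_m(y)$. The map $p_m\mapsto p_m(y)$ is injective on a finite-dimensional space. Hence there are constants $c_m$, independent of $p$, with
$$\|\varphi^{(m)}(0)\|\leq c_m\|\chi\|\qquad(m\geq0).$$
These inequalities extend to $\A$ by continuity, and the claim follows.

Thus $\A$ has a $C^*$-norm, and $\pi:\A\to\B$ is injective. Since $\pi$ preserves spectra and $\B$ is separable, a faithful unital representation of $\B$ on $\ell^2$ gives the required embedding. Put $a_j=e^{z_j}$. If the Karcher mean of these operators belonged to $\A$, it would lie in $\Omega_\A$ and solve \eqref{E:mean} in $\A$. Evaluating the first coordinate at $\zeta=1$ would then give a solution in $\A_1$ for the points $e^{Z_j}$. We saw in the proof of Theorem \ref{T:fail} that there is none.
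\end{proof}

\begin{remark}
The word ``jointly'' therefore cannot be removed from Theorem \ref{T:main}. By Theorem \ref{T:wiener} it can be removed for algebras of the form $\W(\A)$, and the jointly hermitian algebras form the largest class of hermitian algebras closed under $\W$. We do not claim that an individual algebra on which the Karcher mean exists must be jointly hermitian.
\end{remark}

\section{Appendix}
We construct the graded algebra used in Section 6. It is a nil algebra of the type introduced by Golod \cite{Go}. The device of imposing relations on aligned blocks is taken from the work of Smoktunowicz \cite{Sm} and of Lenagan and Smoktunowicz \cite{LS}.

Let $V\subseteq F_L$ be a subspace of codimension $2$. Let $V(m)\subseteq F_{mL}$ be the kernel of $F_L^{\otimes m}\to(F_L/V)^{\otimes m}$; it has codimension $2^m$. Define a graded ideal $I(V)$ by
$$I(V)_d=\{z\in F_d:\ F_izF_j\subseteq V(m)\text{ whenever }i+d+j=mL\}.$$
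Then $I(V)_{mL}\subseteq V(m)$, and $I(V)_d\neq F_d$ for every $d$. If $V'\subseteq F_{mL}$ has codimension $2$ and contains $V(m)$, then $V(mm')\subseteq V'(m')$ for all $m'$, so $I(V)\subseteq I(V')$.

In the definition of $I(V)_d$ it suffices to consider $i,j<L$. There are $L$ such pairs $(i,j)$. Each involves at most $4^L$ pairs of words, and each pair of words imposes at most $2^{d/L+2}$ linear conditions. With $\gamma=2^{1/L}$ and $C=L4^{L+1}$ we therefore have
\begin{equation}\label{E:dim}
\dim F_d/I(V)_d\leq C\gamma^d.
\end{equation}

\begin{lemma}\label{L:step}
Let $p$ be a sufficiently large multiple of $L$, and write $p^5=mL$. There is a subspace $V'\supseteq V(m)$ of codimension $2$ in $F_{p^5}$ such that $(f^{2p^3})_d\in I(V')$ for all $d\leq p^5$ and all $f\in F$ without constant term.
\end{lemma}

\begin{proof}
Put $N=p^3$ and choose a homogeneous basis of the positive degree part of $F/I(V)$. Expand $f$ in this basis, and collect the terms of $f^N$ according to the monomials in the commuting coefficients of $f$. This shows that the images of all the elements $(f^N)_d$ span a space of dimension at most $r_d$, the number of multisets of $N$ basis elements with total degree $d$.

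Let $\alpha=\sqrt\gamma>1$, $\delta>0$ and $t=\gamma^{-1}e^{-\delta}$. Then $\alpha t^j\leq1/\alpha$ for $j\geq1$. The generating function for multisets and \eqref{E:dim} give
$$r_d\alpha^Nt^d\leq\prod_{j\geq1}(1-\alpha t^j)^{-C\gamma^j}\leq\exp\Big(\frac{C\alpha}{1-1/\alpha}\sum_{j\geq1}e^{-\delta j}\Big)\leq e^{C_1/\delta},$$
where $C_1$ depends only on $L$. Taking $\delta=p^{-5/2}$, we obtain
$$r_d\leq\gamma^d\alpha^{-p^3}e^{(C_1+1)p^{5/2}}\qquad(d\leq p^5).$$

Let $W\subseteq F_{p^5}$ be the span of all the spaces $F_i(f^N)_dF_j$ with $i+d+j=p^5$ and $f$ without constant term. Since $\gamma^{p^5}=2^m$, its image modulo $I(V)$, and hence its image modulo $V(m)$, has dimension at most
$$(p^5+1)^2C^2\,2^m\alpha^{-p^3}e^{(C_1+1)p^{5/2}}.$$
For large $p$ this is at most $2^m-2$. We may then choose $V'\supseteq V(m)+W$ of codimension $2$.

For $d\leq p^5$, the element $(f^{2N})_d$ is a sum of products $(f^N)_{d_1}(f^N)_{d_2}$ with $d_1+d_2=d$. Place such a product between two words so that the total degree is $m'p^5$, and divide the positions into $m'$ consecutive blocks of length $p^5$. At most one block boundary lies strictly inside the product, so one of its two factors lies within a single block. Expand the other factor into words. Each resulting term is a tensor product of blocks, one of which belongs to $W\subseteq V'$. The term thus lies in $V'(m')$, as required.
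\end{proof}

\begin{proposition}\label{P:graded}
There is a graded quotient $Q$ of $F$ with $Q_j\neq0$ for all $j$ that satisfies \eqref{E:gap} for infinitely many $p$.
\end{proposition}

\begin{proof}
Start with $L=1$ and $V=0$, and apply Lemma \ref{L:step} repeatedly with increasing values of $p$. The resulting ideals increase. Let $I$ be their union and $Q=F/I$. An increasing union of proper subspaces of the finite-dimensional space $F_j$ is proper, so $Q_j\neq0$. Condition \eqref{E:gap} holds for polynomials by construction. It holds for formal series because it involves only their components of degree at most $p^5$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BIM} D. A. Bini, B. Iannazzo and J. Meng, \emph{Geometric means of quasi-Toeplitz matrices}, arXiv:2102.04302.
\bibitem{BC} B. Blackadar and J. Cuntz, \emph{Differential Banach algebra norms and smooth subalgebras of $C^*$-algebras}, J. Operator Theory 26 (1991), 255--282.
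\bibitem{Fe} B. Q. Feng, \emph{The geometric means in Banach $*$-algebras}, J. Operator Theory 57 (2007), 243--250.
\bibitem{Ga} L. T. Gardner, \emph{An elementary proof of the Russo--Dye theorem}, Proc. Amer. Math. Soc. 90 (1984), 171.
\bibitem{Go} E. S. Golod, \emph{On nil-algebras and finitely approximable $p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 273--276.
\bibitem{GK} K. Gr\"ochenig and A. Klotz, \emph{Norm-controlled inversion in smooth Banach algebras, I}, arXiv:1207.1269.
\bibitem{Ja} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 461--476.
\bibitem{Ka} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977), 509--541.
\bibitem{La} J. Lawson, \emph{Existence and uniqueness of the Karcher mean on unital $C^*$-algebras}, arXiv:1901.09776.
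\bibitem{LL} J. Lawson and Y. Lim, \emph{Karcher means and Karcher equations of positive definite operators}, Trans. Amer. Math. Soc. Ser. B 1 (2014), 1--22.
\bibitem{LS} T. H. Lenagan and A. Smoktunowicz, \emph{An infinite dimensional affine nil algebra with finite Gelfand--Kirillov dimension}, J. Amer. Math. Soc. 20 (2007), 989--1001.
\bibitem{LP} Y. Lim and M. P\'alfia, \emph{Existence and uniqueness of the $L^1$-Karcher mean}, arXiv:1703.04292.
\bibitem{Pt} V. Pt\'ak, \emph{Banach algebras with involution}, Manuscripta Math. 6 (1972), 245--290.
\bibitem{RS} G.-C. Rota and G. Strang, \emph{A note on the joint spectral radius}, Indag. Math. 22 (1960), 379--381.
\bibitem{ST} V. S. Shulman and Yu. V. Turovskii, \emph{Topological radicals, I. Basic properties, tensor products and joint quasinilpotence}, Banach Center Publ. 67 (2005), 293--333.
\bibitem{Sj} J. Sj\"ostrand, \emph{Wiener type algebras of pseudodifferential operators}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1994--1995, Exp. IV, \'Ecole Polytechnique, 1995.
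\bibitem{Sm} A. Smoktunowicz, \emph{Polynomial rings over nil rings need not be nil}, J. Algebra 233 (2000), 427--436.
\end{thebibliography}

\end{document}
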